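\documentclass[11pt]{article}

\usepackage{tgpagella}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\INT}{\textnormal{INT}}
\newcommand{\Coll}{\textnormal{Coll}}
\newcommand{\ElDiag}{\textnormal{ElDiag}}
\newcommand{\Sent}{\textnormal{Sent}}
\newcommand{\tp}{\textnormal{tp}}
\newcommand{\sh}{\textnormal{sh}}
\newcommand{\Lang}{\mathscr{L}}
\newcommand{\LPA}{\mathscr{L}_{\PA}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{{#1}^{\circ}}
\newcommand{\tuple}[1]{\langle #1 \rangle}
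\newcommand{\set}[2]{\lbrace #1 \mid #2 \rbrace}

\title{Truth, types, and collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Wcisło's theorem that compositional truth with the full collection scheme is conservative over Peano Arithmetic. A compactness argument yields a truth predicate which depends only on types, and in a saturated model any such predicate satisfies collection. The same construction shows that for every $M \models \PA$ and every cardinal $\kappa > |M|$, some $\kappa$-like elementary extension of $M$ has a full satisfaction class. This recovers Wcisło's result for $\kappa = \omega_1$ and answers one of his questions.
\end{abstract}

\section{Introduction}

An axiomatic theory of truth adds to a base theory, in our case Peano Arithmetic ($\PA$), a predicate $T$ and axioms which make it behave like the set of true sentences. In the theory $\CT^-$, these axioms are Tarski's compositional clauses, and no induction is assumed for formulae containing $T$. By a theorem going back to Kotlarski, Krajewski, and Lachlan \cite{kkl}, $\CT^-$ is conservative over $\PA$. With induction for $T$, it proves that $\PA$ is consistent. The task of locating the point where conservativity is lost is known as the \textit{Tarski Boundary Problem}; see \cite{cieslinski}.

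Kaye asked on which side of the boundary the full collection scheme, $\Coll$, lies. He suggested looking for $\omega_1$-like models of $\CT^-$, since in such models collection is automatic. After a partial answer in \cite{lelyk_wcislo}, the question was settled by Wcisło \cite[Theorems 22, 27, and 28]{wcislo}: $\CT^- + \Coll$ is conservative over $\PA$, and every countable model of $\PA$ has an $\omega_1$-like elementary extension with a full, syntactically regular satisfaction class.

Wcisło starts from the conservativity of internal induction and builds an $\omega_1$-chain of models of $\CT^-$. At each step, the truth predicate is stretched along a conservative end-extension and then copied to the new formulae by a method of Pakhomov. The copying is delicate: it relies on countability and on a combinatorial property of the old model as a cut in the new one. Enayat \cite[Section 10]{enayat} has since obtained the counterpart of the theorem for ZF by a strategy inspired by this proof. We know of no other proof for $\PA$.

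In this article, we prove conservativity without end-extensions, cuts, or copying, and without assuming any earlier result on truth theories. The argument has three steps.
\begin{itemize}
\item We classify sentences by the complete type of the number which codes their bare syntactic tree. Passing to direct subformulae induces a graph on types, and a parity argument shows that this graph has no cycles.
\item We introduce one truth predicate for each type. Since there are no cycles, finitely many Tarski conditions on these predicates can be met by definable sets. By compactness, all can be met together with full induction. A sentence is declared true if the predicate of its type says so.
\item The resulting set $T$ is a union of types of an inductive structure. If that structure is $\omega$-saturated, this alone implies collection.
\end{itemize}
Adding the MacDowell--Specker Theorem, we obtain $\kappa$-like models for all uncountable $\kappa$. This gives the $\omega_1$-like form of Wcisło's theorem and answers the second question in \cite[Section 6]{wcislo}.\footnote{A partial answer for certain successor cardinals, due to Enayat, is recorded there.} The theorems on end-extending a model of $\CT^-$ given in advance \cite[Theorems 26 and 34]{wcislo} are bypassed, and we do not reprove them.

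Several ingredients are borrowed. Meeting finitely many Tarski conditions by recursion and then applying compactness is the method of Enayat and Visser \cite{enayat_visser}, in which Schmerl \cite{schmerl} isolated the role of acyclic graphs. Their construction treats the formulae of one model at a time and has to be iterated. Our main new step is to index the predicates by types, which takes care of all elementary extensions at once. The parity argument proves a special case of Ehrenfeucht's Lemma \cite{ehrenfeucht}. The map from sentences to types plays a role similar to that of Pakhomov's copying map, as described in \cite{wcislo}. Finally, the idea of end-extending the inductive pieces of a truth predicate comes from \cite{lelyk_wcislo}.

\section{Preliminaries}

We identify syntactic objects with their codes. The letters $\phi,\psi,\eta$ range over formulae in the sense of a model, possibly nonstandard, while $\theta$ and $\Phi$ stand for actual formulae. The remaining notation is standard and is listed in the Appendix.

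\subsection{Truth theories}

We take $\neg$, $\wedge$, and $\exists$ as primitive.\footnote{If $\vee$ and $\forall$ are primitive too, add their clauses to Definitions \ref{def_ct} and \ref{def_gamma} and treat them throughout like $\wedge$ and $\exists$.} The following theories are those of \cite{wcislo}.

\begin{definition} \label{def_ct}
The theory $\CT^-$ extends $\PA$ with a unary predicate $T$ and the following axioms, quantified over all closed terms, sequences of closed terms, and sentences of the displayed forms:
\begin{enumerate}
\item $T(x) \rightarrow \Sent(x)$.
\item $T(s=t) \equiv \val{s} = \val{t}$.
\item $T \neg \psi \equiv \neg T \psi$.
\item $T(\psi \wedge \eta) \equiv T\psi \wedge T\eta$.
\item $T \exists v \psi \equiv \exists x \, T\psi(\num{x})$.
\item $T\phi(\bar{s}) \equiv T\phi(\bar{t})$, whenever $\bar{s}$ and $\bar{t}$ have the same values.
\end{enumerate}
The scheme $\Coll$ consists of the universal closures of
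\begin{displaymath}
\forall x<a \, \exists y \, \Phi(x,y,\bar{z}) \rightarrow \exists b \, \forall x<a \, \exists y<b \, \Phi(x,y,\bar{z}),
\end{displaymath}
where $\Phi$ may contain $T$. The \df{internal induction} axiom, $\INT$, says that for every $\psi$ with at most one free variable, induction on $x$ holds for $T\psi(\num{x})$.
\end{definition}

\subsection{Models of $\PA$}

An expansion of a model of $\PA$ is \df{inductive} if it satisfies the induction scheme for its whole language. Any expansion by definable relations and constants is inductive. In an inductive structure, for every formula $\theta$ with parameters and every $a$, all sufficiently large $b$ satisfy
\begin{equation} \label{eq_bound}
\forall x<a \, \big( \exists y \, \theta(x,y) \rightarrow \exists y<b \, \theta(x,y) \big),
\end{equation}
as one sees by induction on $a$.

A structure is \df{$\omega$-saturated} if it realises every type over finitely many of its elements. Every structure, in a language of any size, has an $\omega$-saturated elementary extension.

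The rest of this subsection is needed only in Section \ref{sec_kappa}. A model is \df{$\kappa$-like} if it has cardinality $\kappa$ and all its proper initial segments are smaller. For the next result, see \cite[Theorem 2.2.8]{kossak_schmerl}.

\begin{theorem}[MacDowell--Specker] \label{th_mds}
Every inductive structure in a countable language has a proper elementary end-extension.
\end{theorem}

\begin{corollary} \label{cor_mds}
Every inductive structure in a countable language and of cardinality less than $\kappa$ has a $\kappa$-like elementary end-extension.
\end{corollary}

\begin{proof}
By the L\"owenheim--Skolem Theorem, the extension in Theorem \ref{th_mds} can be chosen without raising the cardinality. Iterate it $\kappa$ times, taking unions at limits. Each proper initial segment of the final union lies in an earlier model of the chain, and these all have size less than $\kappa$.
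\end{proof}

\subsection{Shapes and regularity}

Let $\tuple{x,y}$ be Cantor's pairing function. Define functions $l,r$ by $l(0) = r(0) = 0$ and
\begin{displaymath}
x = \tuple{l(x),r(x)} + 1 \quad \textnormal{for } x>0.
\end{displaymath}
Thus $l(x), r(x) < x$ whenever $x>0$.

\begin{definition}
The \df{shape} of a formula is the number defined in $\PA$ by the following recursion:
\begin{align*}
\sh(s=t) &= 0, \\
\sh(\neg \psi) = \sh(\exists v \psi) &= \tuple{\sh(\psi),0} + 1, \\
\sh(\psi \wedge \eta) &= \tuple{\sh(\psi),\sh(\eta)} + 1.
\end{align*}
\end{definition}

The shape ignores terms and variables. In particular, $\PA$ proves that $\sh(\psi(\num{x})) = \sh(\psi)$ for all $\psi$ and $x$.

\begin{definition}
For a sentence $\phi$, let $\phi^*$ result from replacing each maximal closed term in $\phi$ with the numeral of its value. We write $\phi \sim \psi$ if $\phi^*$ and $\psi^*$ agree up to renaming bound variables. A set of sentences is \df{regular} if it is closed under $\sim$.
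\end{definition}

Replacing closed terms in $\phi$ with closed terms of the same values does not change $\phi^*$. Hence regular sets satisfy axiom 6 of $\CT^-$. Moreover, provably in $\PA$, sentences related by $\sim$ have the same shape and the same main symbol, and
\begin{equation} \label{eq_sim}
\begin{array}{rcl}
(s=t) \sim (s'=t') & \Rightarrow & \val{s} = \val{s'} \textnormal{ and } \val{t} = \val{t'}, \\
\neg \psi \sim \neg \psi' & \Rightarrow & \psi \sim \psi', \\
\psi \wedge \eta \sim \psi' \wedge \eta' & \Rightarrow & \psi \sim \psi' \textnormal{ and } \eta \sim \eta', \\
\exists v \psi \sim \exists w \psi' & \Rightarrow & \psi(\num{x}) \sim \psi'(\num{x}) \textnormal{ for all } x.
\end{array}
\end{equation}
The last line holds because evaluating the closed terms of $\psi$ before substituting $\num{x}$ has no effect on $\psi(\num{x})^*$.

If $(N,T) \models \CT^-$, then axioms 2--5 translate directly into Tarski's conditions for the relation $S = \set{(\phi,\alpha)}{\phi[\alpha] \in T}$. In other words, $S$ is a \df{full satisfaction class}. If $T$ is regular, then $S$ does not distinguish $(\phi,\alpha)$ from $(\psi,\beta)$ when $\phi[\alpha] \sim \psi[\beta]$, so it is \df{syntactically regular} in the sense of \cite{wcislo}. We may therefore work with truth predicates only.

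\section{The conservativity of collection} \label{sec_coll}

In this section, we reduce conservativity to the existence of a suitable truth predicate, which is constructed in the next one. Call a subset $T$ of an $\Lang$-structure \df{invariant} if whether $a \in T$ depends only on the complete $\Lang$-type of $a$ over the empty set. The following observation takes the place of $\omega_1$-like models.\footnote{We claim no novelty for this kind of argument. For related results on collection for external formulae in nonstandard set theory, see \cite{kanovei}.}

\begin{proposition} \label{prop_invariant}
Let $N$ be an $\omega$-saturated inductive $\Lang$-structure and let $T \subseteq N$ be invariant. Then $(N,T)$ satisfies the full collection scheme.
\end{proposition}

\begin{proof}
First, tuples $\bar{a}, \bar{a}'$ of the same $\Lang$-type satisfy the same formulae in $(N,T)$. This follows by induction on formulae. The atomic case holds by invariance, since the type of a tuple determines the type of the value of any term at it. For the quantifier step, $\omega$-saturation gives for each $d$ some $d'$ such that $\bar{a}d$ and $\bar{a}'d'$ have the same $\Lang$-type.

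Now suppose that $(N,T) \models \forall x<a \, \exists y \, \Phi(x,y,\bar{c})$. By $\omega$-saturation, a single $b$ satisfies \eqref{eq_bound} for all $\Lang$-formulae $\theta$ with parameters $\bar{c}$. Given $x<a$, pick $y$ with $\Phi(x,y,\bar{c})$. By the choice of $b$, each formula in the $\Lang$-type of $y$ over $x,\bar{c}$ has a witness below $b$. By $\omega$-saturation again, the whole type is realised by some $y'<b$. Then $\Phi(x,y',\bar{c})$ holds by the first paragraph.
\end{proof}

\begin{theorem} \label{th_invariant}
Every $M \models \PA$ has an elementary extension $N$ with a regular set $T$ such that $(N,T) \models \CT^- + \INT$ and $T$ is invariant in some $\omega$-saturated inductive expansion of $N$.
\end{theorem}

Granting this for the moment, we obtain the answer to Kaye's question.

\begin{theorem}[Wcisło] \label{th_main}
$\CT^- + \Coll$, and indeed $\CT^- + \INT + \Coll$, is conservative over $\PA$.
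\end{theorem}

\begin{proof}
An arithmetical sentence not provable in $\PA$ fails in some $M \models \PA$. It then fails in the model $(N,T)$ from Theorem \ref{th_invariant}, which satisfies $\CT^- + \INT + \Coll$ by Proposition \ref{prop_invariant}.
\end{proof}

\section{Invariant truth predicates} \label{sec_construction}

Fix $M \models \PA$. Let $P$ be the set of all complete arithmetical $1$-types, without parameters, consistent with the theory of $M$. We write $\tp(a)$ for the arithmetical type of $a$ and $\zero$ for $\tp(0)$. A function $f$ definable without parameters acts on $P$ by $f(\tp(a)) = \tp(f(a))$.

\subsection{Acyclicity Lemma}

We turn $P$ into a directed graph by drawing arrows from each $p \neq \zero$ to $l(p)$ and to $r(p)$. No arrows leave $\zero$.

\begin{lemma}[Acyclicity Lemma; cf.\ \cite{ehrenfeucht}] \label{lem_acyclic}
The graph $P$ has no directed cycles, and in particular no loops.
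\end{lemma}

\begin{proof}
A cycle gives a type $p \neq \zero$ with $f(p) = p$, where $f$ is a nonempty finite composition of $l$ and $r$. Since $f(x)<x$ for $x>0$, we can define in $\PA$ a function $h$ by
\begin{displaymath}
h(0) = 0, \qquad h(x) = h(f(x)) + 1 \quad \textnormal{for } x>0.
\end{displaymath}
Let $a$ realise $p$. Then $a>0$, so exactly one of $a$ and $f(a)$ satisfies the formula ``$h(x)$ is even.'' Hence $f(p) \neq p$, a contradiction.
\end{proof}

\subsection{Approximation Lemma}

We next describe a single step of Tarski's recursion, in which the left and the right subformula may be evaluated by different predicates.

\begin{definition} \label{def_gamma}
For subsets $X,Y$ of a model of $\PA$, let $\Gamma(X,Y)$ consist of the following sentences of that model:
\begin{itemize}
\item $s=t$, where $\val{s} = \val{t}$;
\item $\neg \psi$, where $\psi \notin X$;
\item $\psi \wedge \eta$, where $\psi \in X$ and $\eta \in Y$;
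\item $\exists v \psi$, where $\psi(\num{x}) \in X$ for some $x$.
\end{itemize}
\end{definition}

The set $\Gamma(X,Y)$ is first-order definable from $X$ and $Y$. By \eqref{eq_sim}, it is regular whenever $X$ and $Y$ are.

Let $\Lang$ be $\LPA$ with a new unary predicate $R_p$ for each $p \in P$. Let $E_p$ be the $\Lang$-sentence stating that $R_p$ is regular and that
\begin{displaymath}
R_p = \begin{cases}
\Gamma(\emptyset,\emptyset) & \textnormal{if } p = \zero, \\
\Gamma(R_{l(p)},R_{r(p)}) & \textnormal{if } p \neq \zero.
\end{cases}
\end{displaymath}
Here the types are merely indices of predicates. Each $E_p$ is a single first-order sentence, and it speaks of sentences of all shapes.

\begin{lemma}[Approximation Lemma] \label{lem_approx}
For every finite $F \subseteq P$, the predicates $R_p$ can be interpreted as definable subsets of $M$ so that $E_p$ holds for all $p \in F$.
\end{lemma}

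\begin{proof}
Put $R_p = \emptyset$ for $p \notin F$. By Lemma \ref{lem_acyclic}, we can list $F$ as $p_1, \ldots, p_n$ so that every arrow within $F$ leads to an earlier entry. Define $R_{p_1}, \ldots, R_{p_n}$ in this order by the displayed equation. All these sets are definable and regular, because $\emptyset$ has both properties and $\Gamma$ preserves them.
\end{proof}

\subsection{Gluing Lemma}

Let $N \succeq M$. For a formula $\phi$ of $N$, put $p_{\phi} = \tp(\sh(\phi))$. Note that the set of types realised in $N$ is closed under $l$ and $r$.

\begin{lemma}[Gluing Lemma] \label{lem_gluing}
Let $Q \subseteq P$ be the set of types realised in $N$. Suppose that $(N,R_p)_{p \in Q}$ is inductive and satisfies $E_p$ for all $p \in Q$. Then the set
\begin{displaymath}
T = \set{\phi \in \Sent(N)}{\phi \in R_{p_{\phi}}}
\end{displaymath}
is regular and $(N,T) \models \CT^- + \INT$.
\end{lemma}

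\begin{proof}
If $\phi \sim \psi$, then $p_{\phi} = p_{\psi}$. Since each $R_p$ is regular, so is $T$. This gives axiom 6, and axiom 1 is immediate. For atomic $\phi$ we have $p_{\phi} = \zero$, so axiom 2 follows from $E_{\zero}$.

If a sentence $\phi$ is $\neg \psi$, $\psi \wedge \eta$, or $\exists v \psi$, then by the definition of shape $p_{\phi} \neq \zero$ and $l(p_{\phi}) = p_{\psi}$. In the second case we also have $r(p_{\phi}) = p_{\eta}$, and in the third $p_{\psi(\num{x})} = p_{\psi}$ for all $x \in N$. So $E_{p_{\phi}}$ yields, respectively,
\begin{displaymath}
\begin{array}{rclcl}
\neg \psi \in T & \textnormal{iff} & \psi \notin R_{p_{\psi}} & \textnormal{iff} & \psi \notin T, \\
\psi \wedge \eta \in T & \textnormal{iff} & \psi \in R_{p_{\psi}} \textnormal{ and } \eta \in R_{p_{\eta}} & \textnormal{iff} & \psi \in T \textnormal{ and } \eta \in T, \\
\exists v \psi \in T & \textnormal{iff} & \psi(\num{x}) \in R_{p_{\psi}} \textnormal{ for some } x & \textnormal{iff} & \psi(\num{x}) \in T \textnormal{ for some } x.
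\end{array}
\end{displaymath}
These are axioms 3--5. Finally, for a fixed $\psi$ with at most one free variable, the set $\set{x}{\psi(\num{x}) \in T} = \set{x}{\psi(\num{x}) \in R_{p_{\psi}}}$ is definable in an inductive structure, so $\INT$ holds.
\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th_invariant}]
Consider the theory
\begin{displaymath}
\Sigma = \ElDiag(M) + \textnormal{the induction scheme for } \Lang + \set{E_p}{p \in P}.
\end{displaymath}
By Lemma \ref{lem_approx}, each finite part of $\Sigma$ holds in an expansion of $M$ by definable sets. So $\Sigma$ has a model $(N,R_p)_{p \in P}$, which we may take to be $\omega$-saturated. Let $T$ be given by Lemma \ref{lem_gluing}. The $\Lang$-type of an element $\phi$ determines whether it is a sentence, what $p_{\phi}$ is, and which predicates $R_p$ hold of it. Hence $T$ is invariant.
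\end{proof}

This also completes the proof of Theorem \ref{th_main}.

\section{$\kappa$-like models} \label{sec_kappa}

We now turn to the model-theoretic form of the result. For countable $M$ and $\kappa = \omega_1$, the following gives Theorems 22 and 27 of \cite{wcislo}.

\begin{theorem} \label{th_kappa}
Let $M \models \PA$ and let $\kappa > |M|$ be a cardinal. Then there are a $\kappa$-like $N \succ M$ and a regular $T \subseteq N$ such that $(N,T) \models \CT^- + \INT$. In particular, $N$ has a full syntactically regular satisfaction class.
\end{theorem}

The Gluing Lemma applies to every model of $\Sigma$, so a $\kappa$-like one would do. The only obstacle to using Corollary \ref{cor_mds} is the number of the predicates $R_p$. We therefore make them sections of one relation and discard those which are not needed.

\begin{proof}
We may assume that $M$ contains a nonstandard element $c$. Let $\theta_n(x)$, $n \in \omega$, list the arithmetical formulae in the variable $x$. Extend $\Sigma$ with a binary predicate $U$, constants $e_p$ for $p \in P$, induction for the enlarged language, and the axioms
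\begin{align*}
&\forall x \, \big( U(e_p,x) \equiv R_p(x) \big) && \textnormal{for } p \in P, \\
&\forall x \, \big( U(\num{n},x) \equiv \theta_n(x) \big) && \textnormal{for } n \in \omega.
\end{align*}
Any finite part of this theory again holds in an expansion of $M$ by definable relations and constants. Indeed, interpret the $R_p$ by Lemma \ref{lem_approx}, and interpret the finitely many relevant $e_p$ as distinct standard numbers above all the relevant $n$. Then $U$ only needs to have finitely many prescribed definable sections, so it can be chosen definable. Thus the theory has a model, whose arithmetical part we call $K$.

By the L\"owenheim--Skolem Theorem, there is $(M_0,U) \preceq (K,U)$ of cardinality $|M|$ which contains $M$ and is closed under the map $a \mapsto e_{\tp(a)}$. Let $Q$ be the set of types realised in $M_0$. It is closed under $l$ and $r$, and $e_p \in M_0$ for all $p \in Q$. By Corollary \ref{cor_mds}, $(M_0,U)$ has a $\kappa$-like elementary end-extension $(N,U)$.

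For $p \in Q$, interpret $R_p(x)$ in $N$ as $U(e_p,x)$. Then $(N,R_p)_{p \in Q}$ is inductive. Under this reading, each $E_p$ with $p \in Q$ is a statement about $U$ with parameters from $M_0$. It holds in $K$, hence in $M_0$, and hence in $N$.

To apply Lemma \ref{lem_gluing}, it remains to check that $N$ realises no types outside $Q$. Let $a \in N$. By induction in $(N,U)$, the set $\set{i<c}{U(i,a)}$ has a binary code $d<2^c$. Since $N$ is an end-extension of $M_0$, we have $d \in M_0$. By elementarity, there is $a' \in M_0$ such that $d$ also codes $\set{i<c}{U(i,a')}$. As $c$ is nonstandard, $N \models \theta_n(a) \equiv \theta_n(a')$ for every $n \in \omega$. So $\tp(a) = \tp(a') \in Q$, and Lemma \ref{lem_gluing} provides the required $T$.
\end{proof}

\section{Questions}

We close with two problems which our argument does not settle.

\begin{enumerate}
\item The truth predicate in Theorem \ref{th_kappa} is built together with the model. The proof therefore says nothing about the first question of \cite[Section 6]{wcislo}, where the predicate is prescribed.

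\emph{Which uncountable models of $\CT^- + \INT$ have proper end-extensions satisfying the same theory?}

\item Lemmas \ref{lem_acyclic} and \ref{lem_approx} are combinatorial, but the passage from them to collection uses complete types and saturation, and it gives no explicit bound on the lengths of proofs.

\emph{Can proofs of arithmetical sentences in $\CT^- + \Coll$ be turned into proofs in $\PA$ with only a polynomial increase in length?}
\end{enumerate}

\section*{Appendix -- a glossary of notation}

\begin{itemize}
\item $\LPA$ is the language of arithmetic. Its atomic formulae are equations.
\item $\ElDiag(M)$ is the elementary diagram of $M$.
\item $\Sent(x)$ says that $x$ is an $\LPA$-sentence, and $\Sent(N)$ is the set which this formula defines in $N$.
\item $\num{x}$ is the numeral for $x$, and $\val{t}$ is the value of a closed term $t$.
\item $\psi(\num{x})$ and $\phi(\bar{s})$ result from substituting the displayed closed terms for free variables. The sequence $\bar{s}$ is coded and may have nonstandard length.
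\item $\phi[\alpha]$, for a coded assignment $\alpha$, is the sentence in which $\num{\alpha(v)}$ replaces each free occurrence of each variable $v$ in $\phi$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{cieslinski} C. Cieśliński, \emph{The Epistemic Lightness of Truth: Deflationism and its Logic}, Cambridge University Press, 2017.

\bibitem{ehrenfeucht} A. Ehrenfeucht, Discernible elements in models for Peano arithmetic, \emph{Journal of Symbolic Logic} 38 (1973), 291--292.

\bibitem{enayat} A. Enayat, Tarskian truth theories over set theory, arXiv:2604.03825, 2026.

\bibitem{enayat_visser} A. Enayat and A. Visser, New constructions of satisfaction classes, in: \emph{Unifying the Philosophy of Truth}, Springer, 2015, 321--335.

\bibitem{kanovei} V. Kanovei, Uniqueness, collection, and external collapse of cardinals in IST and models of Peano arithmetic, \emph{Journal of Symbolic Logic} 60 (1995), 318--324.

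\bibitem{kossak_schmerl} R. Kossak and J. H. Schmerl, \emph{The Structure of Models of Peano Arithmetic}, Oxford University Press, 2006.

\bibitem{kkl} H. Kotlarski, S. Krajewski, and A. H. Lachlan, Construction of satisfaction classes for nonstandard models, \emph{Canadian Mathematical Bulletin} 24 (1981), 283--293.

\bibitem{lelyk_wcislo} M. Łełyk and B. Wcisło, Local collection and end-extensions of models of compositional truth, \emph{Annals of Pure and Applied Logic} 172 (2021), 102941.

\bibitem{schmerl} J. H. Schmerl, Kernels, truth and satisfaction, \emph{Bulletin of the Polish Academy of Sciences, Mathematics} 67 (2019), 31--35.

\bibitem{wcislo} B. Wcisło, Truth and collection, arXiv:2403.19367, 2024.

\end{thebibliography}

\end{document}
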